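\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SBM}{\mathrm{SBM}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Oe}{\widetilde O(\varepsilon)}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\title{Robust and optimal recovery of many communities\\ below the Kesten--Stigum bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
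We consider the sparse stochastic block model with $n$ vertices, average degree $d$, signal strength $\lambda$ and a growing number $q$ of communities, after an adversary has rewired the edges at $\eps n$ vertices. In the absence of an adversary, Chin, Mossel, Sohn and Wein (2025) gave efficient algorithms for weak recovery above the Kesten--Stigum (KS) bound $d\lambda^2=1$. They also crossed that bound when $q=n^\chi$, $\chi>1/2$ and $d\lambda^{1/\chi}>C(\log d)^2$.

We show that recovery below the KS bound survives the corruption of a constant fraction of the vertices. Our algorithm is deterministic, runs in polynomial time, and works whenever $d\lambda^{1/\chi}>1$ or $d\lambda^2>1$. As $\eps\to0$, its accuracy tends to the best accuracy that any estimator can attain on the uncorrupted graph. It labels the $2$-cores of the communities with at most $\eps\,\mathrm{polylog}(1/\eps)\,n$ errors. For large $d$ its total loss of accuracy is also at most $\eps\,\mathrm{polylog}(1/\eps)$, and we show that a loss of order $\eps$ is unavoidable.
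\end{abstract}

\section{Introduction}

In the \emph{stochastic block model}, $n$ vertices are split at random into $q$ communities. Two vertices are joined with probability $a/n$ if they share a community and with probability $b/n$ if they do not. The usual parameters are the average degree $d=\frac{a+(q-1)b}{q}$ and the signal strength $\lambda=\frac{a-b}{qd}$. When $d$ is constant, only a fraction of the vertices can be classified correctly. For fixed $q$, Decelle, Krzakala, Moore and Zdeborov\'a~\cite{DKMZ} predicted that efficient algorithms beat random guessing exactly above the \emph{Kesten--Stigum (KS) bound} $d\lambda^2=1$. The algorithmic half of this prediction is a theorem~\cite{Mas,MNS18,BLM,AS}.

Chin, Mossel, Sohn and Wein~\cite{CMSW} found that the picture changes when $q$ grows quickly. Their main algorithmic theorem recovers some positive fraction of the labels in two cases. The first is $q=n^\chi$ with $\chi>1/2$ and $d\lambda^{1/\chi}>C(\log d)^2$, which reaches below the KS bound when $d$ is large. The second is $d\lambda^2>1$ with $1\ll q\ll n/\log^3n$. They proposed $d\lambda^{1/\chi}$ as the relevant signal-to-noise ratio (SNR) for $q\gg\sqrt n$.

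Their algorithms count non-backtracking walks of logarithmic length. Such counts can be overwhelmed by altering a vanishing fraction of the graph, for instance by adding small cliques. For fixed $q$, there are algorithms that tolerate a constant fraction of corruptions down to the KS bound~\cite{DdNS,DdHS,MRW}. They depend on spectral information that is available only above that bound. This leads to the following question:
\begin{quotation}
\centering\emph{Can the KS bound still be crossed when a constant fraction of the vertices is corrupted, and how much accuracy is lost?}
\end{quotation}
We show that it can be crossed in the whole region $d\lambda^{1/\chi}>1$. The loss, measured against the best possible estimator on the uncorrupted graph, vanishes with the fraction of corrupted vertices.

\subsection{Main results}

Let $G\sim\SBM(n,q,d,\lambda)$. The labels $\sigma^\star_v$ of the vertices $v\in V=[n]$ are independent and uniform in $[q]$. Given the labels, edges are independent, with $b=d(1-\lambda)$ and $a=b+qd\lambda$. Throughout, $d>1$ and $\lambda\in(0,1)$ are fixed, and
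\[
q\to\infty,\qquad m:=n/q\to\infty,\qquad s:=d\lambda .
\]
Thus a typical community has about $m$ vertices and internal average degree about $s$.

\begin{definition}
The \emph{alignment} of $\widehat\sigma\in[q]^V$ with the truth is
\[
A(\widehat\sigma,\sigma^\star)=\max_{\pi\in S_q}\frac1n\,\big|\{v:\sigma^\star_v=\pi(\widehat\sigma_v)\}\big| .
\]
A graph $\widetilde G$ on $V$ is an \emph{$\eps$-corruption} of $G$ if some set of at most $\eps n$ vertices, called corrupted, meets every edge of $E(G)\triangle E(\widetilde G)$. An algorithm achieves \emph{$\eps$-robust $\delta$-recovery} if, with probability $1-o(1)$ over $(G,\sigma^\star)$, its output on every $\eps$-corruption of $G$ has alignment at least $\delta$.
\end{definition}

This is the node corruption model of Liu and Moitra~\cite{LM}. The adversary knows $G$ and $\sigma^\star$. Inserting or deleting any $\eps n$ edges is a special case.

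The optimal accuracy is described by a problem on a tree. Let $\cT$ be a Galton--Watson tree with root $o$ and $\Pois(d)$ offspring, and declare each edge \emph{open} independently with probability $\lambda$. Write $x\leftrightarrow y$ if $x$ and $y$ are joined by an open path. Let $\cT_R$ consist of generations $0,\dots,R$, without the states of the edges, and let $\Pi_R$ be the partition of generation $R$ induced by $\leftrightarrow$. Set
\begin{equation}\label{eq:alpha}
\alpha_R=\E\Big[\max_{x\text{ in generation }R}\P(o\leftrightarrow x\mid \cT_R,\Pi_R)\Big],\qquad \alpha=\alpha(d,\lambda)=\inf_{R\ge1}\alpha_R ,
\end{equation}
where an empty maximum is $0$. For $s>1$, let $\rho\in(0,1)$ solve $1-\rho=e^{-s\rho}$, and put
\[
\theta=s(1-\rho)\in(0,1),\qquad \kappa=\P(\Pois(s\rho)\ge2)=\rho(1-\theta).
\]
With probability $\kappa$ the root has two infinite open branches, and then $\Pi_R$ reveals a vertex joined to it. Hence $\kappa\le\alpha\le\rho$.

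\subsubsection{Achievability of robust recovery}

\begin{theorem}\label{thm:main}
Let $G\sim\SBM(n,q,d,\lambda)$, and suppose that one of the following holds.
\begin{enumerate}
\item $q\ge n^\chi$ and $d\lambda^{1/\chi}>1$, for a fixed $\chi\in(0,1)$.
\item $d\lambda^2>1$.
\end{enumerate}
Then there are $\eps_0,C>0$, depending only on $d,\lambda,\chi$, such that for every fixed $\eps\in(0,\eps_0)$, Algorithm~\ref{alg} achieves $\eps$-robust $\delta$-recovery with
\[
\delta=\alpha(d,\lambda)-C\eps^{\gamma}\log^C(1/\eps),\qquad
\gamma=\begin{cases}1&\text{if }d(1-\kappa)<1/2,\\[2pt] \dfrac{\log(1/\theta)}{\log(d/\theta)}&\text{otherwise.}\end{cases}
\]
\end{theorem}

The algorithm is deterministic and is given $q,d,\lambda,\chi,\eps$. Its running time is polynomial in $n$, with an absolute exponent. The two hypotheses say that $s>d^{1-\chi}$ and $s>\sqrt d$ respectively. Since $1-\kappa=(1+s\rho)e^{-s\rho}$, we have $\gamma=1$ as soon as $d$ exceeds a constant depending only on $\chi$.

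Taking $\widetilde G=G$ recovers both parts of the algorithmic theorem of~\cite{CMSW}. The factor $C(\log d)^2$ becomes $1$, the restrictions on $q$ become $1\ll q\ll n$, and the unspecified positive alignment becomes the optimal one.

\subsubsection{Recovery of the cores}

The main step is a nearly exact recovery of part of the graph. Let $G^=$ be the subgraph of \emph{monochromatic} edges, those whose ends have the same label. Let $K$ be its $2$-core, the largest subgraph of minimum degree at least $2$. It has $(\kappa+o(1))n$ vertices. Define $\tau^\star_v=\sigma^\star_v$ for $v\in K$ and $\tau^\star_v=*$ otherwise.

\begin{theorem}\label{thm:core}
Under the hypotheses of Theorem~\ref{thm:main}, the following holds with probability $1-o(1)$. Given any $\eps$-corruption of $G$, Steps 1--4 of Algorithm~\ref{alg} output $\tau\in([q]\cup\{*\})^V$ which, after a permutation of $[q]$, differs from $\tau^\star$ at no more than $C\eps\log^C(1/\eps)\,n$ vertices. Under hypothesis~1, this remains true if the adversary also deletes an arbitrary set of edges between communities.
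\end{theorem}

The last sentence contrasts with the case $q=2$, where Moitra, Perry and Wein~\cite{MPW} showed that seemingly helpful changes to the graph move the recovery threshold.

\subsubsection{Information-theoretic limits}

The next result shows that $\alpha$ is the optimal accuracy, and that the loss must be at least linear in $\eps$.

\begin{theorem}\label{thm:IT}
Let $G\sim\SBM(n,q,d,\lambda)$ with $d\lambda>1$, and fix $\eps\in[0,1)$. There is a random $\eps$-corruption $\widetilde G$ of $G$ such that every estimator, efficient or not, satisfies
\[
\E\, A\big(\widehat\sigma(\widetilde G),\sigma^\star\big)\le(1-\eps)\,\alpha(d,\lambda)+o(1).
\]
\end{theorem}

\subsection{Proof techniques}

The algorithm first produces sets of size $o(n)$ such that, for most communities, one of the sets contains almost all of the core. These sets may be far larger than a community. Under hypothesis~1 they are simply balls in the graph, as explained in Subsection~\ref{sec:intuition}. For smaller $q$ they come from a semidefinite program (SDP) built on the Bethe Hessian~\cite{SKZ}. Here we follow Mohanty, Raghavendra and Wu~\cite{MRW}, who used this matrix, together with test vectors defined by short walks, for robust recovery with fixed $q$.

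Such a crude list suffices because, in any set of $o(n)$ vertices, almost all of the excess of edges over vertices is due to monochromatic cycles. We solve a linear program (LP) that packs subsets of the listed sets so as to capture as many edges as possible. It combines the densest subgraph LP of Charikar~\cite{Cha} with the labeling LP of Kleinberg and Tardos~\cite{KT}. We prove that an optimal solution essentially selects the edges of $K$. The selected graph is close to a disjoint union of expanders with small attachments, which a second SDP separates, in the spirit of~\cite{AKKSTV}.

The remaining vertices are labeled by belief propagation from the cores. As in Mossel, Neeman and Sly~\cite{MNS16}, optimality comes from a comparison with reconstruction on a tree. For $q\to\infty$ the tree problem is the random cluster model studied by Mossel and Steel~\cite{MS}. A monotonicity property of this model shows that the cores carry all of the useful information.

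\subsection{Discussion and future directions}

Carpentier, Giraud and Verzelen~\cite{CGV1,CGV2} studied the threshold proposed in~\cite{CMSW} across densities. They proved low-degree lower bounds, and gave motif counting algorithms for graphs of polynomial degree. These results concern uncorrupted graphs and lose factors polylogarithmic in $n$, so they do not locate the threshold when $d$ is constant.

Robust weak recovery down to the KS bound is due to Ding, d'Orsi, Nasser and Steurer~\cite{DdNS} for $q=2$. It was extended to node corruptions in~\cite{DdHS} and to every fixed $q$ in~\cite{MRW}. Liu and Moitra~\cite{LM} obtained robust minimax rates at large SNR. Ding, Hua, Lindberg, Steurer and Storozhenko~\cite{DHLSS} did so for growing $q$, at a factor of order $\log q$ above the KS bound. The closest guarantee to ours is that of Hopkins, Hua, Mohanty, Rajaraman and Steurer~\cite{HHMRS}. For $q=2$ and $d\lambda^2>1$, they approach the optimal accuracy under a small constant fraction of edge corruptions. Their algorithm runs in nearly linear time, which ours does not.

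We prove no computational lower bound. For $q\le n^{1/2-\Omega(1)}$, our range of parameters matches the low-degree bound of~\cite{CMSW}. For $q=n^{1-o(1)}$, hypothesis~1 reduces to $d\lambda>1$, and recovery is impossible when $d\lambda<1$~\cite{CMSW}. In between, we reach the value $1$ of the SNR proposed in~\cite{CMSW}. At that point $s=d^{1-\chi}>1$, so the accuracy $\alpha\ge\kappa$ stays bounded away from zero. If recovery is hard below this point, the computational transition is therefore discontinuous.

For small $d$, our two bounds on the loss of accuracy do not match.

\begin{question}
Does Theorem~\ref{thm:main} hold with $\gamma=1$ for all $d$? Which power of $\log(1/\eps)$ is necessary?
\end{question}

\subsection{An intuition for the SNR $d\lambda^{1/\chi}$}\label{sec:intuition}

Typical distances in $G$ are about $\log n/\log d$, while typical distances inside a community are about $\log m/\log s$. For $q=n^\chi$,
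\[
\frac{\log m}{\log s}<\frac{\log n}{\log d}\iff s>d^{1-\chi}\iff d\lambda^{1/\chi}>1 .
\]
In this case a ball of suitable radius covers most of the giant component of a community, yet has only $n^{1-\Omega(1)}$ vertices. This is a bounded-degree form of the log-density threshold of Bhaskara, Charikar, Chlamt\'a\v{c}, Feige and Vijayaraghavan~\cite{BCCFV}. It involves only two growth rates. After the input is trimmed, a small adversary can change either rate only slightly.

\subsection*{Organization}
Section~\ref{sec:core} presents the algorithm and proves Theorem~\ref{thm:core}. Section~\ref{sec:opt} labels the remaining vertices and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:IT} is proved in Section~\ref{sec:IT}.

\section{Robust recovery of the cores}\label{sec:core}

Subsection~\ref{sec:prelim} outlines the algorithm, and Subsection~\ref{sec:structure} collects the properties of $G$ that we need. The later subsections analyze Steps 1--4 in order.

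\subsection{Algorithm preliminaries}\label{sec:prelim}

Under hypothesis~2, fix $\chi<1/2$ with $d\lambda^{1/\chi}>1$. Then in all cases $s>d^{1-\chi}>1$, and for each $n$ either
\[
q\ge n^\chi\qquad\text{or}\qquad q<n^\chi,\quad \chi<1/2,\quad s^2>d .
\]
Fix $d_1>d$ and $s_1<s$ with $s_1>d_1^{1-\chi}$.

\emph{Constants}, such as $c,C>0$, depend only on $d,\lambda,\chi$ and may change from line to line. We take $\eps$ small and fixed, put $\ell=\log(1/\eps)$, and write $\Oe$ for a quantity that is at most $C\eps\ell^C$. Events that hold with high probability concern $(G,\sigma^\star)$ alone. On these events our conclusions hold for all corruptions simultaneously.

Let $V_i$ be the $i$th community, $G_i=G[V_i]$, $\Gamma_i$ the largest component of $G_i$, and $K_i$ the $2$-core of $G_i$. Put $\Gamma=\bigcup_i\Gamma_i$. For a graph $H$, let $|H|$ and $e(H)$ count its vertices and edges, and let $B_H(S,r)$ be the set of vertices within distance $r$ of $S$. The \emph{cycle rank} $\nu(H)$ is $e(H)-|H|$ plus the number of components.

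\begin{algo}\label{alg}
The input is $\widetilde G$.
\begin{enumerate}
\item Trim $\widetilde G$ to a graph $G'$ in which balls grow at rate at most $d_1$ (Lemma~\ref{lem:trim}).
\item For each $u\in V$, compute a \emph{seed} $S_u$ (Proposition~\ref{prop:seed}), and set $T_u=B_{G'}(S_u,\lceil\eps^{-1/2}\rceil)$.
\item Solve the LP \eqref{eq:LP} and round it to an edge set $F$.
\item Solve the SDP \eqref{eq:SDP2} and round it to a partial labeling $\tau$.
\item Extend $\tau$ to $\widehat\sigma$ by the local rule of Subsection~\ref{sec:rule}.
\end{enumerate}
\end{algo}

Each convex program has $O(n^2)$ variables. For the SDPs we only need feasible points whose value is within $1$ of the optimum, and the ellipsoid method provides them.

\subsection{Structure of the uncorrupted graph}\label{sec:structure}

This subsection uses only $s>s_1>1$. Let $k=\lceil\log m/\log s_1\rceil$.

\begin{lemma}\label{lem:regular}
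There is a constant $c_0>0$ such that, with high probability, all but $o(q)$ communities $i$ have the following properties.
\begin{enumerate}
\item[(a)] $|V_i|=(1+o(1))m$, $e(G_i)\le sm$, $|\Gamma_i|=(\rho+o(1))m$, $|K_i|=(\kappa+o(1))m$ and $|K_i\setminus\Gamma_i|=o(m)$. Every component of $G_i$ other than $\Gamma_i$ has $o(m)$ vertices.
\item[(b)] There is a set $\Gamma_i'\subseteq\Gamma_i$ with $|\Gamma_i\setminus\Gamma'_i|\le\eps m$ such that, for every map $x$ from $V_i$ to a Euclidean space, some point $\bar x$ satisfies
\[
\sum_{v\in\Gamma'_i}\|x_v-\bar x\|^2\le C\ell^2\sum_{uv\in E(G_i)}\|x_u-x_v\|^2 .
\]
\item[(c)] After the deletion of any set of at most $c_0m$ edges, $G_i$ still has a ball of radius $k$ with at least $c_0m$ vertices.
\end{enumerate}
\end{lemma}

We call these communities \emph{regular}. By (a), the others contain $o(n)$ vertices in total.

\begin{proof}
By symmetry and Markov's inequality, it suffices to show that community $1$ is regular with high probability. Condition on $N=|V_1|=(1+o(1))m$. Then $G_1$ is an Erd\H{o}s--R\'enyi graph $G(N,p)$ with $Np\to s>1$. Part (a) is classical; see~\cite{JLR} and~\cite[Section~3]{BKW}.

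For (b) we use the structure theorem of Benjamini, Kozma and Wormald~\cite[Theorem~4.2]{BKW}. It gives $\beta=\beta(s)>0$ such that, with high probability, $\Gamma_1$ has a subgraph $B$ with these properties:
\begin{itemize}
\item $B$ has conductance at least $\beta$;
\item for every $j$, at most $e(\Gamma_1)e^{-\beta j}$ components of $\Gamma_1\setminus B$ meet $j$ or more edges;
\item every vertex of $B$ is adjacent to at most $1/\beta$ of these components.
\end{itemize}
Form $\Gamma'_1$ by discarding the components that meet more than $C\ell$ edges. This discards at most $\eps m$ vertices. Cheeger's inequality gives $\bar x$ with $\sum_{v\in B}\|x_v-\bar x\|^2\le C\sum_{uv\in E(B)}\|x_u-x_v\|^2$. For each remaining component $D$, choose an adjacent vertex $w_D\in B$. For $v\in D$, Cauchy--Schwarz along a path to $w_D$ gives
\[
\|x_v-\bar x\|^2\le2\|x_{w_D}-\bar x\|^2+C\ell\sum_{uu'\text{ meeting }D}\|x_u-x_{u'}\|^2 .
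\]
Summing over $v$ and $D$ proves (b), since $|D|\le C\ell$.

For (c) we use a thinning argument familiar from the stability of the giant component (see, e.g.,~\cite{BJR}). Choose $\eta>0$ with $(1-\eta)^2s>s_1$, and delete each edge of $G_1$ independently with probability $\eta$. Explore the thinned graph by breadth-first search for $J=\lfloor\eta N/(2s+2)\rfloor$ steps, testing each explored vertex against exactly $\lceil(1-\eta)N\rceil$ unseen vertices. The numbers $\xi_1,\xi_2,\dots$ of children found are i.i.d.\ binomial, with mean tending to $(1-\eta)^2s$. Let $X_j=\sum_{h\le j}(\xi_h-s_1)$. Whenever $X$ reaches a new strict minimum, abandon the current tree and restart from an unseen vertex. Between restarts, the first $j$ vertices of the current tree have at least $s_1j$ children, so the queue is never empty.

By the Chernoff bound, with probability $1-e^{-cm}$ we have $\sum_{j\le J}\xi_j\le sJ$, and $X_j>0$ for all $j\in[J/2,J]$. The first event ensures that there are always enough unseen vertices. The second ensures that the last restart comes before time $J/2$. If $b_r$ counts the vertices of depth at most $r$ in the last tree, then $b_{r+1}\ge s_1b_r$ as long as $b_r\le J/2$. Since $s_1^k\ge m$, the thinned graph has a ball of radius $k$ with at least $J/2$ vertices.

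Suppose that deleting some $c_0m$ edges of $G_1$ destroys all such balls. The thinning deletes these edges with probability at least $\eta^{c_0m}$. So the supposition has probability at most $\eta^{-c_0m}e^{-cm}$, which is $o(1)$ for small $c_0$.
\end{proof}

We \emph{decorate} the subgraph induced on $B_G(v,R)$ with its partition into communities, its intersections with $\Gamma$ and $K$, and the relative order of the vertex names. The corresponding decorations of $\cT_R$ come from the open clusters, the union of the infinite open clusters, the union $\cK$ of the bi-infinite open paths, and a uniformly random order. A \emph{local function} $\varphi(v)$ is a function of the decorated ball of some fixed radius, bounded in absolute value by a fixed multiple of the size of that ball. We write $\E_\cT\varphi$ for its mean at the root of $\cT$.

\begin{lemma}\label{lem:local}
Let $\varphi$ be a local function. With high probability, the average of $\varphi$ is $\E_\cT\varphi+o(1)$ over $V$, and also over all but $o(q)$ of the communities.
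\end{lemma}

\begin{proof}
Explore the balls around two vertices of $V_1$. Asymptotically, each vertex has $\Pois(s)$ new neighbors in its own community and, independently, $\Pois(d-s)$ in uniformly random other communities. As $q,m\to\infty$, with high probability no vertex is met twice and every edge between communities leads to a new label. The two balls therefore converge to independent copies of the decorated $\cT_R$. By Chebyshev's inequality, the average over $V_1$ converges for every bounded $\varphi$ that ignores $\Gamma$ and $K$.

With $o(n)$ exceptions, a vertex of $\Gamma$ starts a monochromatic path of length $j$, and a vertex of $K$ starts two edge-disjoint such paths. As $j\to\infty$, the limiting densities of these two local events decrease to $\rho$ and $\kappa$. These are the densities of $\Gamma$ and $K$, by Lemma~\ref{lem:regular}(a). Since ball sizes are tight, replacing $\Gamma$ and $K$ by the local events changes the decorated ball of a given vertex with probability tending to $0$, as $n\to\infty$ and then $j\to\infty$.

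Finally, counting paths gives $\E|B_G(v,R)|\le\E|\cT_R|$. Together with convergence in law, this makes the ball sizes uniformly integrable. Hence $m^{-1}\sum_{v\in V_1}\varphi(v)\to\E_\cT\varphi$ in $L^1$ for every local function, and symmetry gives both claims.
\end{proof}

If $\varphi\ge0$ is a local function with $\E_\cT e^{c\varphi}\le C$, then applying the lemma to $(\varphi-C\ell)_+$ shows that, with high probability,
\begin{equation}\label{eq:small}
\sum_{v\in S}\varphi(v)\le C\ell|S|+\eps n\qquad\text{for all }S\subseteq V .
\end{equation}
The generation sizes $Z_j$ of $\cT$ satisfy $\E e^{xZ_{j+1}}=\E e^{d(e^x-1)Z_j}$. Iterating gives $\E e^{cZ_j/d^j}\le2$ for all $j$, and then convexity gives
\begin{equation}\label{eq:ball}
\E\exp\big(c|\cT_R|/d^R\big)\le2\qquad\text{for all }R .
\end{equation}
In particular, a set of $\Oe n$ vertices meets $\Oe n$ edges of $G$, and its neighborhood of constant radius has $\Oe n$ vertices.

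The next lemma says that a small set can be dense only because of monochromatic cycles.

\begin{lemma}\label{lem:sparse}
Let $\omega_n\to0$. With high probability, every $S\subseteq V$ with $|S|\le\omega_nn$ satisfies
\[
e(G[S])\le(1+\eps)|S|+\nu(G^=[S]).
\]
\end{lemma}

\begin{proof}
Suppose a set of size $r$ violates the bound. Take a maximal spanning forest of $G^=[S]$ together with all edges of $G[S]$ between communities. This gives at least $j=\lceil(1+\eps)r\rceil$ edges, among which the monochromatic ones form a forest.

A forest with $h$ edges is monochromatic with probability $q^{-h}$, and $a/q\le d$ and $b\le d$. Hence $j$ given pairs are all edges, with a given forest among them monochromatic and the rest not, with probability at most $(d/n)^j$. The probability of a violation of size $r$ is therefore at most
\[
\binom nr\binom{\binom r2}{j}\Big(\frac{2d}{n}\Big)^j\le\Big(\frac{en}{r}\Big)^r\Big(\frac{edr}{n}\Big)^{j}\le\big(e^2d\,(ed\,\omega_n)^\eps\big)^r .
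\]
The sum over $r\ge1$ is $o(1)$.
\end{proof}

\subsection{Trimming the input}

Removing vertices of high degree reduces node corruptions to edge corruptions~\cite{DdHS}. We need a version that also controls the growth of balls.

\begin{lemma}\label{lem:trim}
With high probability, from any $\eps$-corruption of $G$ one can compute in polynomial time a graph $G'$ such that
\[
|E(G)\triangle E(G')|=\Oe n\qquad\text{and}\qquad |B_{G'}(v,r)|\le C\ell^Cd_1^{\,r}\quad\text{for all }v,r .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ball}, there is an integer $L\le C\log\ell$ with $\P(|\cT_L|>d_1^L)\le\eps/2$. Put $\Lambda=\lfloor d_1^L\rfloor\le\ell^C$. By Lemma~\ref{lem:local}, at most $\eps n$ vertices have $|B_G(v,L)|>\Lambda$.

While some ball of radius $L$ in the current graph has more than $\Lambda$ vertices, take the first $\Lambda+1$ vertices of a breadth-first search from its center, and delete all edges meeting them. These batches are disjoint. If a batch has no corrupted vertex, its search tree lies in $G$, so its center has $|B_G(v,L)|>\Lambda$. Thus there are at most $2\eps n$ batches.

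The final graph $G'$ satisfies $|B_{G'}(v,r)|\le\Lambda^{\lceil r/L\rceil}\le d_1^{r+L}$. An edge of $G'$ outside $G$ meets a corrupted vertex, so there are at most $\Lambda\eps n$ such edges. An edge of $G$ outside $G'$ meets a corrupted vertex or a batch, so there are $\Oe n$ such edges by \eqref{eq:small}.
\end{proof}

The hypotheses on the SNR are used in the following proposition. The rest of the proof needs only $s>1$.

\begin{proposition}\label{prop:seed}
With high probability, from $G'$ one can compute in polynomial time sets $(S_u)_{u\in V}$ with $\max_u|S_u|=o(n)$ and the following property. For all but $\Oe q$ communities $i$, some $S_u$ contains at least $cm$ vertices of $\Gamma_i$.
\end{proposition}

\subsection{Below the KS threshold -- Proposition~\ref{prop:seed} for $q\ge n^\chi$}

\begin{proof}[Proof of Proposition~\ref{prop:seed} for $q\ge n^\chi$]
Let $S_u=B_{G'}(u,k)$. Since $m\le n^{1-\chi}$ and $s_1>d_1^{1-\chi}$, Lemma~\ref{lem:trim} gives
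\[
|S_u|\le C\ell^C\,n^{(1-\chi)\log d_1/\log s_1}=o(n).
\]
For all but $\Oe q$ communities $i$, the community is regular and at most $c_0m$ edges of $G_i$ are missing from $G'$. By Lemma~\ref{lem:regular}(c), the graph $G_i\cap G'$ then has a ball of radius $k$ with at least $c_0m$ vertices. By part (a) this ball lies in $\Gamma_i$, and it is contained in the seed $S_u$ of its center $u$.
\end{proof}

\subsection{Above the KS threshold -- Proposition~\ref{prop:seed} for $q<n^\chi$}

In this subsection $q<n^\chi$, $\chi<1/2$ and $s^2>d$. The \emph{Bethe Hessian} of a graph $H$, with parameter $t\in(0,1)$, is the symmetric matrix $\mathsf H_H$ defined by
\begin{equation}\label{eq:BH}
x^\top \mathsf H_Hx=(1-t^2)\sum_vx_v^2+\sum_{uv\in E(H)}\big(t^2x_u^2+t^2x_v^2-2tx_ux_v\big).
\end{equation}
Let $Y$ be the adjacency matrix of $G$ and let $P=\E[Y\mid\sigma^\star]$. The entries of $P$ are at most $d/m$. With high probability all communities have size $(1+o(1))m$, so the row sums of $P$ are $d+o(1)$.

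The first lemma uses the tangle-free trace method~\cite{Mas,BLM}, the weighted Ihara--Bass identity~\cite{WF}, and a continuity argument of Fan and Montanari~\cite{FM}. We give a proof because $q$ may grow polynomially.

\begin{lemma}\label{lem:psd}
For fixed $0<t<d^{-1/2}$, with high probability $\mathsf H_G+t(1-t^2)P\succeq-o(1)I$.
\end{lemma}

\begin{proof}
Fix $d_2\in(d,t^{-2})$, and condition on labels for which the row sums of $P$ are at most $d_2$. Put $W=Y-P$. Let $N_j(u,v)$ be the sum, over non-backtracking walks of length $j$ from $u$ to $v$ in the complete graph, of the product of the weights $W_e$ along the walk. Let $j_0=\lfloor\beta\log n\rfloor$ for a small constant $\beta>0$. We claim that for every fixed integer $r\ge1$, with high probability
\begin{equation}\label{eq:Nj}
\|N_j\|\le2n^{1/r}d_2^{\,j/2}\qquad\text{for all }j\le j_0 .
\end{equation}
Write $N_j=N_j'+N_j''$, where $N'_j$ collects the walks whose edges form a graph of cycle rank at most $1$.

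\emph{Walks of cycle rank $g\ge2$.} The graph of such a walk has at most two leaves, so its degrees are at most $2g+2$. Exactly $g$ steps use a new edge to reach an old vertex. Every other step either reaches a new vertex or follows an old edge. So up to renaming the vertices there are at most $j^{2g}(2g+3)^j\le(j^2n^\beta)^g$ such walks. Since $|W_e|\le1$ and $\E|W_e|\le2P_e$, summing over the vertex names along a spanning tree gives
\[
\E\sum_{u,v}|N''_j(u,v)|\le n(2d_2)^j\sum_{g\ge2}\Big(\frac{2d\,j^2n^\beta}{m}\Big)^g\le n^{2\chi-1+O(\beta)} .
\]
For small $\beta$, it follows that $\|N''_j\|\le1$ for all $j\le j_0$ with high probability.

\emph{Walks of cycle rank at most $1$.} Expand $\E\operatorname{tr}(N'_j)^{2r}$ over closed walks made of $2r$ such segments. A term vanishes unless every edge is used at least twice. In that case the union $U$ of the segments has at most $rj$ edges and at most $h=rj+1$ vertices. Let $g=\nu(U)$. The graph $U$ has at most $2r$ leaves, so a spanning tree has at most $2r+2g$ leaves. We can build this tree by attaching that many paths, each given by a starting vertex and a length, and then add $g$ edges. Hence there are at most $h^{4r+6g}$ possibilities for $U$ up to isomorphism.

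The graph $U$ has at most $2^g$ cycles. It has at most $2^g$ paths with given ends, because any two differ by an element of the cycle space. A segment is either a path, or a path followed by steps around one cycle in one direction followed by a path. So $U$ supports at most $3h^48^g$ segments. As $|\E W_e^i|\le P_e$ for $i\ge2$,
\[
\E\operatorname{tr}(N'_j)^{2r}\le n\,d_2^{\,rj}\sum_{g\ge0}h^{4r+6g}(3h^48^g)^{2r}\Big(\frac dm\Big)^g\le n^{1+o(1)}d_2^{\,rj}.
\]
The matrix $N'_j$ is symmetric, so Markov's inequality proves \eqref{eq:Nj}.

\emph{An approximate inverse.} Define the symmetric matrix $\mathsf M(z)$ by
\[
\mathsf M(z)_{uv}=-\frac{zW_{uv}}{1-z^2W_{uv}^2}\quad(u\ne v),\qquad \mathsf M(z)_{uu}=1+\sum_v\frac{z^2W_{uv}^2}{1-z^2W_{uv}^2}.
\]
Then $\mathsf M(z)\sum_jz^jN_j=I$ as formal power series. To see this, fix $x$, let $F_u=\sum_jz^jN_j(u,x)$, and let $F_{uv}$ be the contribution of the walks whose first step is to $v$. Then $F_u=\one\{u=x\}+\sum_vF_{uv}$ and $F_{uv}=zW_{uv}(F_v-F_{vu})$. Eliminating $F_{uv}$ and $F_{vu}$ gives the identity.

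With high probability all degrees of $G$ are at most $\log n$. Then every Taylor coefficient of $\mathsf M$ has norm at most $\log n+d_2$. By \eqref{eq:Nj}, uniformly in $z\in[0,t]$,
\[
\Big\|\mathsf M(z)\sum_{j\le j_0}z^jN_j-I\Big\|\le n^{1/r+o(1)}\big(t\sqrt{d_2}\big)^{j_0},
\]
which is $o(1)$ for large $r$. So $\mathsf M(z)$ is invertible on $[0,t]$. Since $\mathsf M(0)=I$, continuity gives $\mathsf M(t)\succ0$. Finally, expanding the entries shows that $(1-t^2)\mathsf M(t)-\mathsf H_G-t(1-t^2)P$ has absolute row sums $O(\log n/m)=o(1)$.
\end{proof}

The second lemma gives most communities a bounded negative direction supported nearby.

\begin{lemma}\label{lem:test}
There are constants $t\in(1/s,d^{-1/2})$ and $R,M,c>0$ such that the following holds with high probability. For every $G'$ as in Lemma~\ref{lem:trim}, there are vectors $y_1,\dots,y_q\in[0,M]^V$ such that:
\begin{enumerate}
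\item[(a)] the support of $y_i$ is a union of balls $B_{G'}(v,R)$ with $v\in\Gamma_i$, each of size at most $M$;
\item[(b)] every vertex lies in at most $M$ of the supports;
\item[(c)] $y_i^\top \mathsf H_{G'}y_i\le-cm$ for all but $\Oe q$ communities $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $f$ on $V_i$, the form $f^\top\mathsf H_{G_i}f$ is the sum over $v\in V_i$ of
\[
\varphi_f(v)=(1-t^2)f(v)^2+\sum_{u:\,uv\in E(G^=)}\big(t^2f(v)^2-tf(u)f(v)\big).
\]
We first work on $\cT$, with the open edges in place of $G^=$. Let $Z_L(v)$ count the open paths of length $L$ from $v$, and let $f(v)=\lim_Ls^{-L}Z_L(v)$. Then $f(o)$ is the $L^2$ martingale limit of a $\Pois(s)$ branching process. It has mean $1$ and second moment $m_2=s/(s-1)$.

By the Mecke formula, the expected sum over open children $u$ of the root is $s$ times an expectation in which $f(o)=\zeta+\zeta'/s$ and $f(u)=\zeta'+\zeta/s$. Here $\zeta,\zeta'$ are independent copies of the martingale limit. Therefore
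\begin{align*}
\E_\cT\varphi_f&=(1-t^2)m_2+st^2\big(m_2(1+s^{-2})+2s^{-1}\big)-st\big(1+s^{-2}+2m_2s^{-1}\big)\\
&=m_2(1-st)\big(1-(1+s^{-1}-s^{-2})t\big).
\end{align*}
As $1+s^{-1}-s^{-2}<s$, this is negative for $t$ slightly above $1/s$. Fix such a $t<d^{-1/2}$, and call the value $-5c$.

We now make three choices, in order. First, by $L^2$ convergence, choose $L$ and $M_0$ such that
\[
f(v)=\min\{s^{-L}Z_L(v),M_0\}\,\one\{v\in\Gamma\}
\]
has $\E_\cT\varphi_f\le-4c$. Second, using $t^2d<1$, choose $R$ with $M_0^2t^{2R+2}\E|\cT_{R+1}|\le c$. Third, reset $f(v)$ to $0$ unless the ball of radius $2R+2$ around $v$ is a tree with at most $M$ vertices, in which the vertices from the community of $v$ form a connected set. For large $M\ge M_0$ we still have $\E_\cT\varphi_f\le-3c$. The function $f$ is now local, so by Lemma~\ref{lem:local} all but $o(q)$ communities satisfy
\begin{equation}\label{eq:test}
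f^\top\mathsf H_{G_i}f+t^{2R+2}\sum_{v\in V_i}f(v)^2\,|B_G(v,R+1)|\le-(2c-o(1))m .
\end{equation}

Also reset $f(v)$ to $0$ if $B_G(v,2R+2)$ meets an edge of $E(G)\triangle E(G')$. This affects $\Oe n$ vertices, by \eqref{eq:small}. Each of them raises the left side of \eqref{eq:test} by at most a constant, since a vertex with $f(v)>0$ has degree at most $M$. So the left side remains at most $-cm$ for all but $\Oe q$ communities.

Let $y_i=f$ on $V_i$. If $w$ is reached from a vertex $v\in V_i$ with $f(v)>0$ by a path of length $j\le R$ that has no other vertex in $V_i$, set $y_i(w)=t^jf(v)$. Set $y_i=0$ elsewhere. By the third choice, these paths form disjoint trees hanging from $V_i$. There are no edges between the trees, and no further edges from them to $V_i$.

In \eqref{eq:BH}, a vertex $w$ of such a tree and the edge to its parent $u$ together contribute $(y_i(w)-ty_i(u))^2=0$. Each edge from depth $R$ to depth $R+1$ below $v$ contributes $t^{2R+2}f(v)^2$. No changed edge meets the support of $y_i$. Thus $y_i^\top\mathsf H_{G'}y_i$ is at most the left side of \eqref{eq:test}, which proves (c).

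The vector $y_i$ vanishes outside the balls $B_{G'}(v,R)=B_G(v,R)$ with $v\in V_i$ and $f(v)>0$. We take their union as its support, which gives (a). If $w$ lies in one of these balls, then $B_G(w,R)\subseteq B_G(v,2R)$ has at most $M$ vertices, which gives (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seed} for $q<n^\chi$]
Take $t,R,M$ from Lemma~\ref{lem:test}. Minimize $\sum_vw_v$ over vectors $w\ge0$ and symmetric matrices $X$ subject to
\[
\mathsf H_{G'}+X+\operatorname{diag}(w)\succeq0,\qquad0\le X_{uv}\le d/m,\qquad\sum_vX_{uv}\le2d\quad\text{for all }u .
\]
The term of an edge $uv$ in \eqref{eq:BH} is at most $2(x_u^2+x_v^2)$ in absolute value. So by Lemma~\ref{lem:psd} we get a feasible point by taking $X=t(1-t^2)P$, and $w_v$ equal to $o(1)$ plus twice the number of changed edges at $v$. Hence the solution has $\sum_vw_v=\Oe n$.

By Lemma~\ref{lem:test}(b), $\sum_i\sum_vw_vy_i(v)^2\le M^3\sum_vw_v$. Together with (c), this shows that all but $\Oe q$ communities are regular and satisfy $y_i^\top Xy_i\ge cm/2$. Fix such a community, and let $U$ be the support of $y_i$, so $|U|\le2Mm$. Some row $u$ has $\sum_{v\in U}X_{uv}\ge c_1:=c/(4M^3)$. Entries below $c_1/(4Mm)$ contribute at most $c_1/2$ to this sum. Therefore the set
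\[
Q_u=\{v:X_{uv}\ge c_1/(4Mm)\}
\]
contains at least $c_1m/(2d)$ vertices of $U$. By (a), the seed $S_u=B_{G'}(Q_u,R)$ contains at least $c_1m/(2dM)$ vertices of $\Gamma_i$. For every $u$, the row sum constraint gives $|Q_u|\le Cm$, so $|S_u|\le C\ell^Cm=o(n)$.
\end{proof}

\subsection{From seeds to cores -- Theorem~\ref{thm:core}}

Recall that $T_u=B_{G'}(S_u,\lceil\eps^{-1/2}\rceil)$. By Lemma~\ref{lem:trim}, these sets have size at most $\omega_nn$ for a deterministic $\omega_n\to0$. We first show that they cover the cores.

\begin{lemma}\label{lem:cover}
There are $u(1),\dots,u(q)\in V$ with $\sum_i|K_i\setminus T_{u(i)}|=\Oe n$.
\end{lemma}

\begin{proof}
The communities that are irregular, or exceptional in Proposition~\ref{prop:seed}, contain $\Oe n$ vertices. For any other $i$, choose $u=u(i)$ with $|S_u\cap\Gamma_i|\ge cm$. Put $r_i=|E(G_i)\setminus E(G')|$ and
\[
x_v=\min\big\{1,\ \operatorname{dist}_{G'}(v,S_u)/\lceil\eps^{-1/2}\rceil\big\}.
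\]
Then $\sum_{vw\in E(G_i)}(x_v-x_w)^2\le r_i+\eps sm$. Apply Lemma~\ref{lem:regular}(b). Since $x$ vanishes on at least $(c-\eps)m$ vertices of $\Gamma'_i$, we get $m\bar x^2\le C\ell^2(r_i+\eps m)$, and hence $\sum_{v\in\Gamma'_i}x_v^2\le C\ell^2(r_i+\eps m)$. As $x=1$ outside $T_u$, this bounds $|\Gamma_i'\setminus T_u|$. Also $|K_i\setminus\Gamma'_i|\le2\eps m$. Summing over $i$ completes the proof.
\end{proof}

The LP has a variable $z_{uv}\ge0$ for each $u\in V$ and $v\in T_u$. We set $z_{uv}=0$ for $v\notin T_u$. For a pair $e=vw$, write $f_e=\sum_u\min\{z_{uv},z_{uw}\}$. The program is
\begin{equation}\label{eq:LP}
\text{maximize }\sum_{e\in E(G')}f_e\quad\text{subject to}\quad\sum_uz_{uv}\le1\ \text{ for all }v,\qquad\sum_{u,v}z_{uv}\le(\kappa+\eps)n .
\end{equation}
Given an optimal solution, let $F=\{e\in E(G'):f_e\ge1/2\}$.

\begin{lemma}\label{lem:LP}
With high probability, $|F\triangle E(K)|=\Oe n$.
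\end{lemma}

\begin{proof}
Setting $z_{u(i),v}=1$ for $v\in K_i\cap T_{u(i)}$, and all other variables to $0$, is feasible. By Lemma~\ref{lem:cover} and \eqref{eq:small}, its value is at least $e(K)-\Oe n$. Since $0\le f_e\le1$, the optimal solution satisfies
\begin{equation}\label{eq:LPlower}
\sum_{e\in E(G)}f_e\ge e(K)-\Oe n .
\end{equation}

For an upper bound, consider the level sets $S=\{v:z_{uv}\ge y\}$, and write $\int$ for $\sum_u\int_0^1dy$. Then
\[
f_e=\int\one\{e\subseteq S\},\qquad\int\one\{v\in S\}\le1,\qquad\int|S|\le\min\{1,\kappa+\eps\}\,n .
\]
Let $S^\circ$ be the $2$-core of $G^=[S]$. It is a subgraph of $K$ with the same cycle rank as $G^=[S]$. Let $Z$ be the set of vertices on cycles of $G$ of length at most $1/\eps$. By Lemma~\ref{lem:local}, $|Z|=o(n)$. Each component of $S^\circ$ meets $Z$ or has more than $1/\eps$ vertices. Since $S\subseteq T_u$, Lemma~\ref{lem:sparse} gives
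\[
e(G[S])\le(1+2\eps)|S|+|S\cap Z|+e(S^\circ)-|S^\circ| .
\]
Put $f^\circ_e=\int\one\{e\in E(S^\circ)\}\le f_e$ and $g_v=\int\one\{v\in S^\circ\}\le1$. Integrating, and using $|K|=(\kappa+o(1))n$, we obtain
\begin{equation}\label{eq:LPupper}
\sum_{e\in E(G)}f_e\le e(K)-\Delta+4\eps n,\qquad\Delta:=\sum_{e\in E(K)}(1-f_e^\circ)-\sum_{v\in K}(1-g_v).
\end{equation}
Comparison with \eqref{eq:LPlower} gives $\Delta\le\Oe n$.

We next bound $\Delta$ from below. The edges of $K$ split into cycle components and \emph{threads}. A thread is a path, possibly closed, whose ends have degree at least $3$ in $K$ and whose inner vertices have degree $2$. On a thread of length $j$, let the $h$th edge give weight $\frac13+\frac{h-1}{3j}$ to its first end and weight $\frac23-\frac{h}{3j}$ to its second end. These weights sum to $1-\frac1{3j}$. On a cycle component, let each edge give $\frac12$ to each end. Every vertex of $K$ receives total weight at least $1$. Moreover $0\le1-g_v\le1-f^\circ_e$ whenever $v\in e$. Hence for every $L$,
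\[
\Delta\ge\frac1{3L}\sum_{e\text{ on a thread of length}\,\le L}(1-f_e^\circ)\ge0 .
\]
In the tree, a thread of $\cK$ continues at each step with probability $\theta<1$. So by Lemma~\ref{lem:local}, for $L=\lceil C\ell\rceil$ the last sum omits at most $\eps n$ edges of $K$. It follows that
\[
\sum_{e\in E(K)}(1-f_e)\le3L\Delta+\eps n=\Oe n .
\]
Substituting this and $\Delta\ge0$ into \eqref{eq:LPupper} gives $\sum_{e\in E(G)\setminus E(K)}f_e=\Oe n$. The lemma follows from these two bounds and Lemma~\ref{lem:trim}.
\end{proof}

It remains to split $F$ into communities. We solve the following SDP over unit vectors $(x_v)_{v\in V}$:
\begin{equation}\label{eq:SDP2}
\text{minimize }\sum_{uv\in F}\|x_u-x_v\|^2\quad\text{subject to}\quad\langle x_u,x_v\rangle\ge0,\qquad\sum_v\langle x_u,x_v\rangle\le1.5\,\kappa m\ \text{ for all }u .
\end{equation}
Let $V(F)$ be the set of ends of edges of $F$. Call $u$ \emph{central} if at least $0.9\kappa m$ vertices $v\in V(F)$ have $\|x_v-x_u\|\le0.02$. Greedily choose a maximal set of central vertices whose vectors are pairwise more than $1/4$ apart. The \emph{cluster} of a chosen vertex $u$ consists of the $v\in V(F)$ with $\|x_v-x_u\|\le1/8$. The clusters are disjoint. If there are more than $q$ of them, discard the surplus arbitrarily. Let $\tau$ give distinct labels to the remaining clusters, and $*$ to all other vertices.

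\begin{proof}[Proof of Theorem~\ref{thm:core}]
We get a feasible point of \eqref{eq:SDP2} by using orthonormal vectors, one for each regular $K_i$ and one for each remaining vertex. Its value is $\Oe n$ by Lemma~\ref{lem:LP}. So the solution satisfies $\sum_{uv\in E(K)}\|x_u-x_v\|^2=\Oe n$.

For regular $i$, apply Lemma~\ref{lem:regular}(b) to the map that equals $x$ on $K_i\cap\Gamma_i$, is constant on each tree hanging from this core, and is constant off $\Gamma_i$. This gives a point $\bar x_i$. Call $v$ \emph{placed} if $v\in K_i\cap V(F)$ for a regular $i$ and $\|x_v-\bar x_i\|\le0.01$. All but $\Oe n$ vertices of $K$ are placed. Call a community \emph{good} if it has at least $0.9\kappa m$ placed vertices. Then all but $\Oe q$ communities are good, and their placed vertices make up all but $\Oe n$ vertices of $K\cup V(F)$.

Unit vectors at distance at most $1/2$ have inner product at least $7/8$. So the constraints imply that
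\begin{equation}\label{eq:spread}
|\{v:\|x_v-x_u\|\le1/2\}|<1.8\,\kappa m\qquad\text{for every }u .
\end{equation}
Let $i$ be good. Its placed vertices are central, so some chosen $u$ has $\|x_u-\bar x_i\|\le0.26$. If this distance exceeded $0.03$, the placed vertices of $i$ would be disjoint from the vertices that make $u$ central, contradicting \eqref{eq:spread}. Hence the cluster of $u$ contains every placed vertex of $i$. By \eqref{eq:spread} again, distinct good communities have distinct clusters.

Every other cluster has at least $0.9\kappa m$ vertices, none of which is a placed vertex of a good community. So there are $\Oe q$ other clusters. By \eqref{eq:spread}, the discarded clusters contain $\Oe n$ vertices. Thus $\tau$ and $\tau^\star$ agree, up to a permutation, at all but $\Oe n$ vertices.

Finally, suppose hypothesis~1 holds and the adversary also deletes edges between communities. The proof of Lemma~\ref{lem:trim} still gives the bound on balls, and it gives $|E(G')\setminus E(G)|+|E(G^=)\setminus E(G')|=\Oe n$. For $q\ge n^\chi$, these are the only properties of $G'$ that we have used.
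\end{proof}

\section{Achievability of the optimal accuracy}\label{sec:opt}

We now label each vertex outside the cores by the core vertex to which it is most likely attached. Subsection~\ref{sec:tree} shows that this rule is nearly optimal on the tree. Subsection~\ref{sec:rule} transfers it to the corrupted graph.

\subsection{Reconstruction on the tree}\label{sec:tree}

Consider a finite tree with root $o$ and a set $\cW$ of vertices. A vertex of $\cW$ is \emph{visible} if none of its strict ancestors lies in $\cW$. With edges open independently with probability $\lambda$, define
\[
\mu_\cW(w)=\P(o\leftrightarrow w\mid\text{no two visible vertices are joined by an open path})
\]
for visible $w$, and $\mu_\cW(w)=0$ for all other vertices.

\begin{lemma}\label{lem:mono}
If $\cW\subseteq\cW^+$, then $\|\mu_\cW-\mu_{\cW^+}\|_1\le2\sum_{w\in\cW^+\setminus\cW}\mu_{\cW^+}(w)$.
\end{lemma}

\begin{proof}
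Let $p_v$ be the total mass of $\mu_\cW$ computed in the subtree rooted at $v$. Then $p_v=1$ for $v\in\cW$. For $v\notin\cW$, first impose the conditioning inside the subtree of each child $u$. The events that $v$ is joined to a visible vertex through $u$ are then independent, with probabilities $\lambda p_u$. Conditioning on at most one of them occurring gives
\[
\frac{p_v}{1-p_v}=\sum_{u\text{ child of }v}\frac{\lambda p_u}{1-\lambda p_u}.
\]
By induction, every $p_v$ is increasing in $\cW$. In particular, $\mu_\cW$ has no more total mass than $\mu_{\cW^+}$.

Let $w$ be visible, with path $o=v_0,\dots,v_j=w$. For $h<j$, let $y_h$ be the sum of $\lambda p_u/(1-\lambda p_u)$ over the children $u\ne v_{h+1}$ of $v_h$. The closed edges cut the path into segments. The segment containing $w$ may be joined to no other visible vertex, and every other segment may be joined to at most one. Therefore
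\[
\mu_\cW(w)=\lambda^j\Big/\ \E\prod_{I}\Big(1+\sum_{h:\,v_h\in I}y_h\Big),
\]
where the expectation is over the edges of the path, and $I$ ranges over the segments not containing $w$. This is decreasing in each $y_h$, and each $y_h$ is increasing in $\cW$. So $\mu_{\cW^+}\le\mu_\cW$ on $\cW$. By the comparison of total masses, $\|\mu_\cW-\mu_{\cW^+}\|_1\le2\sum_w(\mu_{\cW^+}(w)-\mu_\cW(w))_+$, and only $w\in\cW^+\setminus\cW$ contribute to this sum.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $\widehat w$ be a vertex of $\cT_R$ that maximizes $\mu_{\cK\cap\cT_R}$, with ties broken by an independent random order. Then
\[
\P(\cK\cap\cT_R\ne\emptyset\text{ and }o\leftrightarrow\widehat w)\ge\alpha-CR\,\theta^R .
\]
\end{lemma}

\begin{proof}
Call a vertex a \emph{fork} if infinite open paths descend from it through two different children. Let $\cW$ be the set of forks in $\cT_R$. Every fork lies in $\cK$. Conversely, a vertex of $\cK$ is a fork if it is the root or its parent is not in $\cK$. So $\cW$ and $\cK\cap\cT_R$ have the same visible vertices, and $\mu_{\cK\cap\cT_R}=\mu_\cW$.

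Let $\cW^+$ consist of generation $R$ together with all last common ancestors of two vertices in the same block of $\Pi_R$. Then $\cW\subseteq\cW^+$. The set $\cW^+$ is determined by $(\cT_R,\Pi_R)$. Each of its vertices is joined to a descendant in generation $R$ that can be read off from $\Pi_R$.

Given $\cT_R$, the event that $\Pi_R$ takes a specified value is the intersection of two events. One specifies the partition inside the subtree of each visible vertex of $\cW^+$. The other says that no two visible vertices are joined. They depend on disjoint sets of edges, so
\[
\P(o\leftrightarrow w\mid\cT_R,\Pi_R)=\mu_{\cW^+}(w)\qquad\text{for visible }w\in\cW^+ .
\]
Every path from $o$ to generation $R$ passes through a visible vertex. Hence $\alpha_R=\E\max_w\mu_{\cW^+}(w)$.

The set $\cW$, and so $\widehat w$, is determined by $(\cT_R,\Pi_R)$, the random order, and the percolated tree below generation $R$. The last two carry no information on the edges of $\cT_R$. The probability in the lemma is therefore at least
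\[
\E\big[\mu_{\cW^+}(\widehat w)\one\{\cW\ne\emptyset\}\big]\ge\alpha_R-\E\|\mu_\cW-\mu_{\cW^+}\|_1\ge\alpha-2\P(\mathcal E),
\]
by Lemma~\ref{lem:mono}. Here $\mathcal E$ is the event that $o$ is joined to a visible $w\in\cW^+$ that is not a fork.

On $\mathcal E$ there is an open path from $o$ to generation $R$ that contains no fork. Indeed, the ancestors of $w$ are not forks. If $w$ is above generation $R$, it has two open branches reaching that generation, and one of them is finite.

The expected number of open paths of length $R$ from $o$ is $s^R$. Along a given path, the children off the path through which an infinite open path descends are $\Pois((R+1)s\rho)$ in number. If there are two of them, the path contains a fork. Thus
\[
\P(\mathcal E)\le s^R(1-\rho)^{R+1}\big(1+(R+1)s\rho\big)\le CR\,\theta^R .\qedhere
\]
\end{proof}

\subsection{The local rule -- Theorem~\ref{thm:main}}\label{sec:rule}

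Let $R=\lceil\gamma\ell/\log(1/\theta)\rceil$, so that $\theta^R\le\eps^\gamma$. Step~5 treats each vertex $v$ as follows. Form the union of all paths in $G'$ of length at most $R$ that start at $v$ and whose vertices, except possibly the last, have $\tau=*$. Let $\cW$ be the set of its vertices with $\tau\ne*$. If the union is a tree and $\cW\ne\emptyset$, root it at $v$ and set $\widehat\sigma_v=\tau_w$, where $w$ is the smallest maximizer of $\mu_\cW$. Otherwise set $\widehat\sigma_v=1$. By Lemma~\ref{lem:trim}, the size of the union is bounded independently of $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First run the rule on the ideal input $(G,\tau^\star)$. The indicator that it labels $v$ correctly is a local function. By Lemmas~\ref{lem:local} and~\ref{lem:tree}, with high probability it is correct on at least $(\alpha-C\ell\eps^\gamma)n$ vertices.

Permute the labels of $\tau$ as in Theorem~\ref{thm:core}. Let $D$ consist of the vertices where $\tau\ne\tau^\star$ and the ends of the edges in $E(G)\triangle E(G')$. Then $|D|=\Oe n$. The outputs at $v$ on $(G',\tau)$ and on $(G,\tau^\star)$ agree unless the ideal exploration from $v$ meets $D$. Let $\varphi(w)$ count the vertices joined to $w$ by a path in $G$ of length at most $R$ that has no vertex in $K$, except possibly $w$. Then at most $\sum_{w\in D}\varphi(w)$ outputs differ.

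Suppose first that $d(1-\kappa)\ge1/2$. Since $\varphi(w)\le|B_G(w,R)|$, by \eqref{eq:ball} we may apply \eqref{eq:small} to $\varphi/d^R$. So at most $d^R\,\Oe n$ outputs differ. The definition of $\gamma$ gives $d^R\eps\le d\eps^\gamma$, which proves the theorem in this case.

Now suppose that $d(1-\kappa)<1/2$. On $\cT$, the vertices other than $o$ counted by $\varphi(o)$ are reached through non-forks. Condition on a vertex being a non-fork, and on whether an infinite open path descends from it. At most one child continues such a path, and that child is a non-fork with probability $\theta$. The other children that are non-forks are Poisson in number, with mean $(d-s)(1-\kappa)+s(1-\rho)\le d(1-\kappa)$.

So the non-forks reached from a child of $o$ are dominated in number by a branching process with offspring $\Pois(d(1-\kappa))+\mathrm{Bernoulli}(\theta)$. This process is subcritical, because $\theta\le d(1-\kappa)<1/2$, and its total size has an exponential tail. Hence $\E_\cT e^{c\varphi}\le C$ uniformly in $R$. By \eqref{eq:small}, only $\Oe n$ outputs differ.
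\end{proof}

\section{Information-theoretic limits}\label{sec:IT}

In this section we prove Theorem~\ref{thm:IT}. As in~\cite{MNS16}, we reveal the labels outside a ball. Since $q$ may be almost linear in $n$, the maximum over permutations in the alignment needs a separate argument.

\begin{lemma}\label{lem:genie}
Fix $R\ge1$ and $v\in V$, and let $I=B_G(v,R-1)$. Then $\E\max_i\P(\sigma^\star_v=i\mid G,\sigma^\star_{V\setminus I})\to\alpha_R$.
\end{lemma}

\begin{proof}
The posterior weight of a labeling $\sigma$ that agrees with $\sigma^\star$ off $I$ is proportional to $\Phi(\sigma)\Psi(\sigma)$, where
\[
\Phi(\sigma)=\prod_{xy\in E(G)\text{ meeting }I}\Big(\lambda\one\{\sigma_x=\sigma_y\}+\frac{1-\lambda}{q}\Big),\qquad\Psi(\sigma)=\Big(\frac{1-a/n}{1-b/n}\Big)^{N(\sigma)}\le1 ,
\]
and $N(\sigma)$ counts the monochromatic non-edges meeting $I$. Call a label \emph{typical} if its community has size within $m^{2/3}$ of $m$. With high probability, all but $o(q)$ labels are typical, $B_G(v,R)$ is a tree, and all of its labels are typical. By tightness we may also assume that the size of this ball is bounded.

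The law proportional to $\Phi$ arises as follows. Open each edge of the ball with probability $\lambda$, give the clusters independent uniform labels, and condition on the labels at distance $R$. Under this law all labels in $I$ are typical with probability $1-o(1)$, and then $\Psi=e^{-s|I|}+o(1)$. As $\Psi\le1$, the posterior is within $o(1)$ of this law in total variation.

Under this law, a compatible configuration with $j$ clusters reaching distance $R$ has its percolation probability multiplied by $q^{-j}$. The smallest $j$ is attained exactly by the configurations that induce the observed partition at distance $R$, and with high probability such configurations exist. As $q\to\infty$, the law of the configuration therefore tends to percolation conditioned on that partition. If the cluster of $v$ does not reach distance $R$, its label is uniform. Lemma~\ref{lem:local} and \eqref{eq:alpha} now give the claim.
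\end{proof}

For an estimator $\widehat\sigma$ and $\pi\in S_q$, let $M_\pi=\{v:\sigma^\star_v=\pi(\widehat\sigma_v)\}$.

\begin{proposition}\label{prop:IT}
For every deterministic $U\subseteq V$ and every estimator $\widehat\sigma(G)$,
\[
\E\max_\pi|M_\pi\cap U|\le\alpha|U|+o(n).
\]
\end{proposition}

\begin{proof}
Fix $R$ and $\eta>0$. Let $S$ contain each vertex of $U$ independently with probability $\eta$, and let $U_{ij}=\{v\in U:\sigma^\star_v=i,\ \widehat\sigma_v=j\}$. Bounding a maximum by an $\ell_2$ norm gives
\[
\E\max_\pi\big||M_\pi\cap S|-\eta|M_\pi\cap U|\big|\le\sum_i\E\max_j\big||U_{ij}\cap S|-\eta|U_{ij}|\big|\le\sum_i\E\sqrt{|V_i|}\le\sqrt{nq}.
\]
Let $\pi'$ maximize $|(M_\pi\cap U)\setminus B_G(S,R)|$. It is determined by $G$, $S$ and the labels outside $B_G(S,R)$. So Lemma~\ref{lem:genie} gives $\E|M_{\pi'}\cap S|\le(\alpha_R+o(1))\eta|U|$. Also $\max_\pi|M_\pi\cap U|\le|M_{\pi'}\cap U|+|B_G(S,R)|$. Combining these bounds,
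\[
\E\max_\pi|M_\pi\cap U|\le(\alpha_R+o(1))|U|+\eta^{-1}\sqrt{nq}+\eta n\,\E|\cT_R| .
\]
Since $q=o(n)$, the claim follows by letting $n\to\infty$, then $\eta\to0$, and then taking the infimum over $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IT}]
For $\eps=0$, take $U=V$ in Proposition~\ref{prop:IT}. For $\eps>0$, let $\psi$ be a uniformly random permutation of $D=\{1,\dots,\lfloor\eps n\rfloor\}$, extended by the identity to $V$. Let $uv$ be an edge of $\widetilde G$ when $\psi(u)\psi(v)$ is an edge of $G$. This is an $\eps$-corruption. The pair $(\widetilde G,\sigma^\star\circ\psi)$ is a sample from the block model and is independent of $\psi$. Its labels agree with $\sigma^\star$ outside $D$. By Proposition~\ref{prop:IT},
\[
\E\max_\pi|M_\pi\setminus D|\le(1-\eps)\alpha n+o(n).
\]

It remains to show that $\E\max_\pi|M_\pi\cap D|=o(n)$. Put $\Sigma=\sum_i|V_i|^2$, so that $\E\Sigma\le2n^2/q$. Call a class of $\widehat\sigma$ \emph{large} if it has more than $n/\sqrt q$ vertices. There are fewer than $\sqrt q$ large classes. By Cauchy--Schwarz, the communities matched to them contain at most $(\sqrt q\,\Sigma)^{1/2}$ vertices, which is $o(n)$ in expectation.

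The other classes contain at most $n^2/\sqrt q$ ordered pairs of vertices. Given $(\widetilde G,\sigma^\star\circ\psi)$, two distinct vertices of $D$ have the same label under $\sigma^\star$ with probability $O(\Sigma/n^2)$. Writing $D_{ij}=\{v\in D:\sigma^\star_v=i,\ \widehat\sigma_v=j\}$, we get
\[
\E\sum_i\ \sum_{j\text{ not large}}|D_{ij}|^2\le n+O(n^2q^{-3/2})=o(n^2/q).
\]
A permutation selects at most $q$ of these sets. By Cauchy--Schwarz, the largest possible total size of the selected sets is $o(n)$ in expectation.
\end{proof}

\end{document}
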